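\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title[Nests and uniqueness of algebraic limit cycles]
{Non-nested limit cycles and uniqueness of algebraic limit cycles in quadratic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is conjectured that a planar quadratic differential system has at most
one algebraic limit cycle. We prove that if a quadratic system has an
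invariant algebraic curve, then all its limit cycles, algebraic or not, are
nested. In particular, one irreducible curve cannot contain two non-nested
limit cycles. We also prove the conjecture for all systems with two real
equilibria, neither a saddle, and two non-real ones. This open class
contains Shi's example with four limit cycles. The curves may have any
degree and any singularities, and the cycles need not be hyperbolic. The
proofs use a pencil of lines, determined by the cofactor and the divergence,
that must meet every disk bounded by a limit cycle. Outside the stated
class, the case of nested ovals of one irreducible curve is not settled here.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $P,Q\in\R[x,y]$ have degree at most two. We study the system
\begin{equation}\label{eq:system}
 \dot x=P(x,y),\qquad \dot y=Q(x,y),
\end{equation}
with vector field $\X=P\partial_x+Q\partial_y$ and divergence $D=P_x+Q_y$.
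Its \emph{equilibria} are the common zeros of $P$ and $Q$ in $\C^2$.
A nonconstant $F\in\C[x,y]$ defines an \emph{invariant algebraic curve} if
$\X F=KF$ for a polynomial $K$, the \emph{cofactor}. A \emph{limit cycle} is
an isolated periodic orbit. It is \emph{algebraic} if it lies on an
algebraic curve, and the irreducible curve containing it is then invariant.
Two periodic orbits are \emph{nested} if one surrounds the other.

A well-known conjecture asserts that \eqref{eq:system} has at most one
algebraic limit cycle; see \cite{LV1,LV2,LV3}. Two such cycles could lie on
distinct irreducible curves or on the same one, and they could be nested or
not. Our first result removes the non-nested configuration completely. It
does not require either cycle to be algebraic.

\begin{maintheorem}\label{thm:A}
If system~\eqref{eq:system} has an invariant algebraic curve, real or
complex, then any two of its limit cycles are nested.
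\end{maintheorem}

Our second result proves the conjecture on an open class of systems.

\begin{maintheorem}\label{thm:B}
Suppose that system~\eqref{eq:system} has two real and two non-real
equilibria, and that neither real equilibrium is a saddle. Then it has at
most one algebraic limit cycle.
\end{maintheorem}

This class contains Shi's system \cite{Shi}, which has at least four limit
cycles, so the conclusion cannot come from a bound on all limit cycles. The
bound is attained: Qin's system
\[
 \dot x=-y(x-2y+3)-(x^2+y^2-1),\qquad \dot y=x(x-2y+3)
\]
belongs to the class and has the unit circle as a limit cycle; see
\cite[Section~2]{AFL}.

Chavarriga, Garc\'ia and Sorolla \cite{CGS} excluded non-nested limit cycles
on two distinct irreducible curves. Cao and Llibre \cite{CL} recently
excluded nested ones. Both arguments compare two cofactors, and neither
applies to two ovals of one curve. Theorem~\ref{thm:A} contains the first
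result and gives the following sharpening of the second.

\begin{corollary}
The algebraic limit cycles of \eqref{eq:system} are nested ovals of a single
irreducible curve. A system with limit cycles around two different
equilibria has no invariant algebraic curve.
\end{corollary}
\begin{proof}
By \cite[Corollary~1.1]{CL}, at most one irreducible curve contains a limit
cycle. Nested cycles surround the same equilibrium
(Lemma~\ref{lem:orbits} below). Now apply Theorem~\ref{thm:A}.
\end{proof}

Llibre and Valls \cite{LV1,LV2,LV3} proved the conjecture under hypotheses
on the singular points at infinity. Gasull and Giacomini \cite{GG} proved
that the eight known families with an algebraic limit cycle have no other
limit cycle. They also obtained nestedness for systems with two invariant
curves without isolated real points. Without dicritical singular points an
invariant curve has degree at most four \cite{Car}. The difficult case of
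Theorem~\ref{thm:B} has a dicritical node in the plane and another at
infinity, and there the degree is not bounded in advance.

We do not prove the full conjecture. A counterexample would consist of two
nested ovals of one irreducible curve, in a system outside the class of
Theorem~\ref{thm:B}.

The starting point is that the density $|F|^{\sigma-1}$ is integrable on a
periodic disk for every $\sigma>0$, even when the disk meets $F=0$. It
follows that all the lines $D+(\sigma-1)K=0$ meet the disk. A line has at
most two contact points with a quadratic field, and this leads quickly to
Theorem~\ref{thm:A}. For Theorem~\ref{thm:B} the same lines show that the
curve passes smoothly through the non-real equilibria. In Li\'enard
coordinates this gives an explicit partial fraction expansion, which we use
to control the sign of a cofactor integral.

Several ingredients are standard. Contact points and the reduction to
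Li\'enard form are classical \cite{Cop66,Ye}. Powers of $|F|$ are used in
Dulac and Lyapunov functions in \cite{CG,GG}, and Lemma~\ref{lem:sign} is a
variant of that method. The residues in Lemma~\ref{lem:residues} are the
G\'omez-Mont--Seade--Verjovsky indices of the curve; see \cite{Br}. Local
values of cofactors are studied in \cite{CGG}, and the winding number of the
quadratic part is used as in \cite{CL}.

\paragraph{Organization of the proof.}
Section~\ref{sec:pencil} constructs the pencil of lines, and
Section~\ref{sec:infinity} gives a normal form. Theorem~\ref{thm:A} is
proved in Section~\ref{sec:nests}. Sections~\ref{sec:sign} and
\ref{sec:node} develop the sign criterion and the inequalities needed for
Theorem~\ref{thm:B}. Sections~\ref{sec:off} and \ref{sec:on} treat the cases
in which the surrounded focus lies off and on the curve.

\section{Cofactors, local branches and a pencil of lines}\label{sec:pencil}

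We assume throughout that \eqref{eq:system} has a limit cycle. Then its
quadratic part $\X_2$ is nonzero and $P,Q$ are coprime \cite[Section~2]{CL}.
Let $F\in\R[x,y]$ be a square-free invariant polynomial of degree $d\ge1$,
not necessarily irreducible, with cofactor $K$. Every complex invariant
curve yields such an $F$, on taking the union with its conjugate. Put
\[
 K^*=D-K,\qquad K_\sigma=K^*+\sigma K\quad(0\le\sigma<\infty),\qquad
 K_\infty=K.
\]
These are affine functions. We write $J$ for the Jacobian determinant of
$\X$.

The normal component of $\X$ along a line is a polynomial of degree at most
two. Its complex zeros are the \emph{contact points} of the line. A
direction $\mathbf v$ is \emph{singular} if $\X_2(\mathbf v)$ is a multiple
of $\mathbf v$. A non-invariant line has at most two contact points, and at
most one if its direction is singular. We use the following known facts.

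\begin{lemma}[Periodic orbits]\label{lem:orbits}\leavevmode
\begin{enumerate}
\item[(a)] The closed disk bounded by a periodic orbit is convex and
contains exactly one real equilibrium, whose eigenvalues are non-real. A
line meeting this disk is not invariant and has a contact point in it
\cite[Lemma~3.1]{CL}.
\item[(b)] On a periodic orbit contained in $F=0$ we have $dF\ne0$ and
$\oint K^*dt=0$, so the characteristic exponent is $\oint K\,dt$. On any
other periodic orbit $\oint K\,dt=0$ \textup{(}\cite{GiGr},
\cite[Lemma~2.1]{CL}\textup{)}.
\item[(c)] A quadratic system with a real invariant line has at most one
limit cycle \cite{Cop89}.
\item[(d)] A quadratic system with a nonzero polynomial $V$ satisfying
$\X V=DV$ has no limit cycle \cite[Theorem~3]{CFL}.
\end{enumerate}
\end{lemma}

The next lemma holds for any holomorphic vector field and reduced invariant
curve, so it also applies in the charts at infinity.

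\begin{lemma}[Local branches]\label{lem:local}
Let $p$ be an equilibrium with eigenvalues $\lambda_1,\lambda_2$. If
$F(p)\ne0$, then $K(p)=0$. Suppose $F(p)=0$.
\begin{enumerate}
\item[(a)] $K(p)=i\lambda_1+j\lambda_2$, where $i,j\ge0$ are integers whose
sum is the multiplicity of $F$ at $p$.
\item[(b)] If the eigenvalues are not both zero and their ratio is not a
positive rational number, then $F=0$ has one or two branches at $p$. They
are smooth and tangent to different eigendirections, and
$K(p)\in\{\lambda_1,\lambda_2,\lambda_1+\lambda_2\}$.
\item[(c)] If $0<\lambda_1/\lambda_2\le1$, there are formal coordinates
$\xi,\eta$, belonging to $\lambda_1,\lambda_2$, in which $F$ is a unit times
a linear combination of monomials $\xi^i\eta^j$ with
$i\lambda_1+j\lambda_2=K(p)$. If $F$ is singular at $p$, then
$K(p)/(\lambda_1+\lambda_2)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b) see \cite{CGG} and \cite[Lemma~6.2]{CL}. For (c) take
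Poincar\'e--Dulac coordinates. The field preserves the span of the monomials
of each weight $i\lambda_1+j\lambda_2$, and that weight is its only
eigenvalue on this span. Hence $\X\log U=K-K(p)$ has a formal solution, and
$F/U$ has pure weight $K(p)$. If $F$ is singular, every monomial of $F/U$
has $i+j\ge2$. Some monomial has $j\ge1$, because $F$ is reduced. This gives
the inequality.
\end{proof}

Let $e$ be the equilibrium in a periodic disk. By (b) and reality, either
$F(e)\ne0$ and $K(e)=0$, or $F$ has a definite quadratic zero at $e$ and
$K^*(e)=0$.

\begin{proposition}[The pencil]\label{prop:pencil}
Let $\Omega$ be the closed disk bounded by a limit cycle. For every
$\sigma\in[0,\infty]$, the set $K_\sigma=0$ is a line meeting $\Omega$.
\end{proposition}
\begin{proof}
Let $0<\sigma<\infty$. The zeros of $F$ in $\Omega$ are regular points and
possibly a definite quadratic zero at $e$. So $W=|F|^{\sigma-1}$ is
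integrable on $\Omega$. For the flow $\varphi_t$ we have
\[
 (W\circ\varphi_t)\det D\varphi_t
 =W\exp\int_0^tK_\sigma\circ\varphi_{t'}\,dt'.
\]
Integrate over the invariant set $\Omega$ and differentiate at $t=0$. This
gives $\int_\Omega K_\sigma W\,dx\,dy=0$, so $K_\sigma$ has a zero in
$\Omega$. By compactness so do $K_0$ and $K_\infty$.

It remains to see that $K_\sigma\not\equiv0$. For $0<\sigma<\infty$ the flow
would otherwise preserve the finite measure $W\,dx\,dy$ on $\Omega$, whereas
the orbits just inside a limit cycle are wandering. If $K\equiv0$, then $F$
is a polynomial first integral and there is no limit cycle. The case
$K^*\equiv0$ is excluded by Lemma~\ref{lem:orbits}(d).
\end{proof}

\section{Directions at infinity and a Li\'enard form}\label{sec:infinity}

In this section we assume that $\X$ has no real invariant line, and that
$\X_2$ has no zero on the unit circle and has winding number two there. The
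image of the circle is an ellipse traversed twice. It surrounds the origin
positively, so $\det D\X_2>0$ off the origin.

Let $\mathbf v$ be a singular direction, with
$\X_2(\mathbf v)=\rho\mathbf v$ and $\rho\ne0$. A linear form $Z$ vanishing
at $\mathbf v$ satisfies $\X_2Z=k_ZZ$ with $k_Z$ linear. The corresponding
point at infinity has eigenvalue $-c\rho$ along the line at infinity and
transverse eigenvalue $-\rho$, where $c=1-k_Z(\mathbf v)/\rho$. The leading
form $F_d$ is a product of such forms $Z$. Apply Lemma~\ref{lem:local}(b) to
the union of the curve and the line at infinity. It shows that
\begin{equation}\label{eq:multiple}
 Z^2\mid F_d\quad\Longrightarrow\quad c\in\mathbb Q_{>0}.
\end{equation}

A real singular direction exists. Take it to be $(1,0)$. Then
$\det D\X_2(\mathbf v)=2\rho\,k_Z(\mathbf v)>0$, so $Q$ contains the term
$xy$ and is a product of two independent affine functions plus a constant.
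The constant is nonzero, as there is no invariant line. An affine change
therefore gives
\begin{equation}\label{eq:normal}
 \dot x=\ell x^2+a_1xy+a_2y^2+a_3x+a_4y+a_5,\qquad \dot y=xy-1.
\end{equation}
Evaluating $\det D\X_2$ at $(1,0)$ and $(0,1)$ gives $\ell>0$ and $a_2<0$.
The direction $(1,0)$ has $c=1-1/\ell$.

Put $s=1/y$. For an affine function $\phi$ let
$\widehat\phi(s)=s\,\phi(s,1/s)$, a polynomial of degree at most two. Set
$k=\widehat K$, $k^*=\widehat{K^*}$, $k_\sigma=\widehat{K_\sigma}$ and
\begin{equation}\label{eq:fg}
 f=k+k^*=(2\ell+1)s^2+a_3s+a_1,\qquad
 g=\ell s^4+a_3s^3+(a_1+a_5)s^2+a_4s+a_2.
\end{equation}
Thus $g(s)=s^2P(s,1/s)$. From $\dot s=s^2-sx$ we obtain
\begin{equation}\label{eq:lienard}
 s\ddot s=(1-\ell)\dot s^2+f(s)\dot s-g(s),\qquad
 \phi=\frac{\widehat\phi(s)}s-\phi_x\frac{\dot s}s.
\end{equation}
The equilibria are the points $(s,1/s)$ with $g(s)=0$, and $J=g'(s)/s$ at
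each of them. The line $y=0$ has no contact point, so it misses every
periodic disk. Hence $\oint\phi\,dt=\oint\widehat\phi(s)\,dt/s$ on periodic
orbits.

\begin{lemma}[The reduced pencil]\label{lem:reduced}
For every $\sigma\in[0,\infty]$ the polynomial $k_\sigma$ is nonzero and
vanishes somewhere in the interval $s(\Omega)$, for each closed disk
$\Omega$ bounded by a limit cycle.
\end{lemma}
\begin{proof}
A nonzero affine function does not vanish identically on $xy=1$. For the
second assertion repeat the proof of Proposition~\ref{prop:pencil} with
$W=|F|^{\sigma-1}|y|^{-a}$, where $a=\partial_xK_\sigma$. By
\eqref{eq:lienard}, this replaces $K_\sigma$ by $k_\sigma(s)/s$.
\end{proof}

For $\ell\ne1$ define $\nu_2,\nu_3$ by $a_1=(\ell-1)(\nu_2+\nu_3)$ and
$a_2=(\ell-1)\nu_2\nu_3$. When $\nu_2\ne\nu_3$ we can write
\[
 F_d=y^{m_1}(x+\nu_2y)^{m_2}(x+\nu_3y)^{m_3}
\]
after multiplying $F$ by a constant.

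\begin{lemma}[Three alternatives]\label{lem:three}
The coordinates \eqref{eq:normal} can be chosen so that one of the following
holds.
\begin{enumerate}
\item[(i)] $\ell>1$, $\nu_2\nu_3<0$ and $m_2,m_3\le1$. Moreover
$k(0)k^*(0)=G\,g(0)$, where $G=\ell-1$ if $m_2+m_3=1$ and $G=0$ otherwise.
If $m_2=m_3=1$, then $k^*(0)=0$.
\item[(ii)] $\ell=1$, $d\le2$ and $k(0)k^*(0)=0$.
\item[(iii)] $\ell<1$, $\nu_3=\bar\nu_2\notin\R$, $m_1\le1$, $m_2=m_3$,
$k(0)=m_2a_1$ and $k^*(0)=(1-m_2)a_1$.
\end{enumerate}
In every case $k(0)k^*(0)\le0$.
\end{lemma}
\begin{proof}
For $\ell\ne1$ the form $x+\nu_2y$ has $k_Z=\ell x+(\ell-1)\nu_3y$ and
$c=(1-\ell)(1-\nu_3/\nu_2)$, and symmetrically for $x+\nu_3y$. Suppose that
$\ell<1$ and that the $\nu_j$ are real. They have the same sign, so one of
these two directions has $c\ge0$. Using that direction in \eqref{eq:normal}
gives $\ell\ge1$.

The numbers $k(0)$ and $k^*(0)$ are the coefficients of $y$ in $K$ and
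$K^*$. For $\ell\ne1$ they are
\[
 (\ell-1)(m_2\nu_3+m_3\nu_2)\quad\text{and}\quad
 (\ell-1)\bigl((1-m_2)\nu_3+(1-m_3)\nu_2\bigr).
\]
If $\ell>1$, then $\nu_2\nu_3<0$ and both directions have $c<0$. Together
with \eqref{eq:multiple} this gives (i). In the non-real case $m_2=m_3$ by
reality and $1-1/\ell<0$, which gives (iii).

Let $\ell=1$. The direction $(1,0)$ has $c=0$, so $y$ divides $F_d$ at most
once. There is another singular direction only if $a_1\ne0$. It has
$k_Z=x+a_1y$ and $c=a_1^2/a_2<0$. Hence $d\le2$ and $k(0)\in\{0,a_1\}$.
\end{proof}

\section{Exclusion of two nests}\label{sec:nests}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that two limit cycles bound disjoint closed disks
$\Omega_1,\Omega_2$. By Proposition~\ref{prop:pencil} and
Lemma~\ref{lem:orbits}(a), each line $K_\sigma=0$ has a contact point in
each disk. Its direction is therefore not singular, and it contains no real
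equilibrium outside the disks. Since $\sigma$ ranges over $[0,\infty]$, we
get
\begin{equation}\label{eq:positive}
 K(p)K^*(p)>0,\qquad dK(\mathbf v)\,dK^*(\mathbf v)>0
\end{equation}
for each real equilibrium $p$ outside the disks and each real singular
direction $\mathbf v$.

If $J(p)<0$, Lemma~\ref{lem:local}(b) gives $K(p)K^*(p)\in\{0,J(p)\}$. If
$J(p)=0$, Lemma~\ref{lem:local}(a) gives $K(p)K^*(p)=i(1-i)D(p)^2$ for an
integer $i$. Both contradict \eqref{eq:positive}. So every real equilibrium
has index $+1$.

Suppose that $\X_2$ vanishes in a real direction, say $\mathbf v=(1,0)$. Let
$b$ be the coefficient of $xy$ in $Q$, and let $y^j$ be the exact power of
$y$ dividing $F_d$. The lowest power of $y$ in the leading terms of
$\X F=KF$ gives $dK(\mathbf v)=jb$. Since $dD(\mathbf v)=b$, the second
product in \eqref{eq:positive} is $j(1-j)b^2\le0$, a contradiction.

The winding number of $\X_2$ is thus defined and equals the number of real
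equilibria. It is at least two, hence exactly two. By
Lemma~\ref{lem:orbits}(c) there is no real invariant line, so
Section~\ref{sec:infinity} applies. A line $y=\text{const}$ has singular
direction and cannot meet both disks. The intervals $s(\Omega_1)$ and
$s(\Omega_2)$ are therefore disjoint, and neither contains $0$. By
Lemma~\ref{lem:reduced}, every $k_\sigma$ has a zero in each of them, so
$k_\sigma(0)\ne0$ for all $\sigma\in[0,\infty]$. This means
$k(0)k^*(0)>0$, contrary to Lemma~\ref{lem:three}.
\end{proof}

\section{Non-real equilibria and a sign criterion}\label{sec:sign}

From now on we suppose that a system as in Theorem~\ref{thm:B} has two
algebraic limit cycles. Let $F$ be a real square-free invariant polynomial
vanishing on both. By Theorem~\ref{thm:A} they are nested around a real
equilibrium $e$. A line through $e$ shows that $d\ge4$. Denote the other
equilibria by $p,q,\bar q$, with $p$ real.

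By B\'ezout's theorem the four equilibria are simple and $\X_2$ has no
nontrivial zero. Its winding number is two. There is no real invariant line,
by Lemma~\ref{lem:orbits}(c). We use the coordinates of
Lemma~\ref{lem:three}. Since $g(0)<0$, the two real zeros of $g$ have
opposite signs. The scalings
$(x,y,t)\mapsto(\lambda x,y/\lambda,t/\lambda)$ preserve the form
\eqref{eq:normal}, so we may assume that
\[
 g=\ell(s-s_e)(s+1)g_2(s),\qquad s_e>0,\qquad g_2(s)=(s-r)^2+r_1^2,\quad r_1\ne0.
\]
Here $s_e$ corresponds to $e$ and $-1$ to $p$. Every periodic disk around
$e$ lies in $s>0$. Thus each $k_\sigma$ has a positive zero.

\begin{lemma}[Residues]\label{lem:residues}
With $G=k(0)k^*(0)/g(0)$ and $G_p=K(p)K^*(p)/J(p)$,
\begin{equation}\label{eq:R}
 \mathcal R(s):=\frac{k\,k^*}{s\,g}
 =\frac Gs+\frac{G_p}{s+1}+\frac{g_2'}{g_2}.
\end{equation}
\end{lemma}
\begin{proof}
The residue at a zero of $g$ is the value of $KK^*/J$ at that equilibrium.
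It vanishes at $e$. No $K_\sigma$ vanishes at $q$: the line $K_\sigma=0$
would have the contact points $q,\bar q$ and a third one in a periodic disk.
In particular $F(q)=0$. If $F$ were singular at $q$,
Lemma~\ref{lem:local}(b),(c) would give $K_\sigma(q)=0$ for some
$\sigma\in[0,1)$. So $F$ is smooth at $q$, and $K(q),K^*(q)$ are the two
eigenvalues. The residues at $q$ and $\bar q$ are $1$. Finally, $\mathcal R$
vanishes at infinity.
\end{proof}

Put $k^\sharp=k$ if $F(e)\ne0$, and $k^\sharp=k^*$ if $F(e)=0$. Then
$k^\sharp(s_e)=0$.

\begin{lemma}[A sign criterion]\label{lem:sign}
Let $\kappa$ be a nonzero real multiple of $k^\sharp$, and put
\[
 \rho=\frac\kappa g,\qquad
 H=\rho'+\frac{(1-\ell)\rho+\rho^2(f-\kappa)}s.
\]
Then $H$ vanishes identically or changes sign on $(0,\infty)$.
\end{lemma}
\begin{proof}
Suppose not. The function $\rho$ is regular on $(0,\infty)$. On a periodic
orbit around $e$ put $V=1-\rho(s)\dot s$. By \eqref{eq:lienard},
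\[
 \dot V=\Bigl(\frac\kappa s-\frac{\rho(f-\kappa)}s\,\dot s\Bigr)V-H\dot s^2.
\]
So $V$ times a positive integrating factor is strictly monotone on $\R$.
Being periodic, $V$ has no zero. It equals $1$ where $\dot s=0$, hence it is
positive. Dividing by $V$ and integrating gives
\[
 \oint\frac\kappa s\,dt=\oint\frac{H\dot s^2}V\,dt.
\]
The left side therefore has the same nonzero sign on all periodic orbits
around $e$.

If $F(e)=0$, this contradicts $\oint K^*dt=0$ on an algebraic cycle. If
$F(e)\ne0$, Lemma~\ref{lem:orbits}(b) shows that all periodic orbits around
$e$ lie on $F=0$ and are hyperbolic with the same stability. There are
finitely many, and the annulus between two consecutive ones contradicts the
Poincar\'e--Bendixson theorem.
\end{proof}

When $k^\sharp$ has degree two, denote its other zero by $s_0$. For
$\kappa=k^\sharp$, formula \eqref{eq:R} gives
\begin{equation}\label{eq:H}
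 \frac H\rho=\frac1{s-s_0}-\frac{\ell-1-G}s-\frac{1-G_p}{s+1}.
\end{equation}

\begin{proposition}\label{prop:ell}
Alternative \textup{(i)} of Lemma~\ref{lem:three} holds.
\end{proposition}
\begin{proof}
Alternative (ii) contradicts $d\ge4$. In (iii) we would have $m_2\ge2$. By
\eqref{eq:multiple}, $\bar\nu_2/\nu_2$ is then real, hence equal to $-1$. So
$a_1=0$ and $k(0)=k^*(0)=0$. Every $k_\sigma$ also has a positive zero, so
none vanishes at $-1$. Thus $G_p>0$. Now $G=s_0=0$, and \eqref{eq:H} reads
$H/\rho=(2-\ell)/s-(1-G_p)/(s+1)>0$ for $s>0$. This contradicts
Lemma~\ref{lem:sign}.
\end{proof}

\section{The second real equilibrium and the node at infinity}\label{sec:node}

Let $S$ be the coefficient of $x$ in $K$, and define
\begin{gather*}
 u=S/\ell,\qquad \beta=u-2-1/\ell,\qquad N=S\beta,\\
 M=N+2+G=(S-1)(u-2)+G.
\end{gather*}
The leading coefficients of $k$ and $k^*$ are $S$ and $-\beta\ell$. Summing
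the residues in \eqref{eq:R} gives $G_p=-M$.

Give $x$ weight $\ell>1$ and $y$ weight $1$. The highest weight parts of
$\X$ and $K$ are $x(\ell x\partial_x+y\partial_y)$ and $Sx$. Hence every
monomial $x^iy^j$ of $F$ satisfies
\begin{equation}\label{eq:weight}
 \ell i+j\le S.
\end{equation}
Put $I=4$ if $F(e)\ne0$, and $I=6$ if $F(e)=0$. On an algebraic arc through
$e$ with both ends outside the two cycles, $F$ is not identically zero and
has at least $I$ zeros counted with multiplicity. The horizontal line
through $e$ gives $u\ge I$. In particular $\beta,N,M$ are positive.

Since $J(p)>0$ and $G_p<0$, Lemma~\ref{lem:local} shows that $p$ is a node
with rational ratio of eigenvalues. Order them so that
$|\lambda_1|\le|\lambda_2|$, and put $\mu_1=K(p)/\lambda_2$ and
$\mu_2=K(p)/\lambda_1$. The equation $G_p=-M$ becomes
\begin{equation}\label{eq:mu}
 (\mu_1-1)(\mu_2-1)=M+1,\qquad 1<\mu_1\le\mu_2.
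\end{equation}

\begin{lemma}[Intersection inequalities]\label{lem:bezout}
We have $\mu_1\le u$ and $\max(2,\mu_1)\le S-I$. If $\ell\le2$, then
$\mu_2\ge S-\ell$. If $\ell=n/(n-1)$ for an integer $2\le n<I$, then
$\mu_1\le u-I/n$.
\end{lemma}
\begin{proof}
The monomials in Lemma~\ref{lem:local}(c) satisfy $i/\mu_2+j/\mu_1=1$. So
the multiplicity of $F$ at $p$ is at least $\mu_1$, hence at least $2$.
Restrict $F$ to the horizontal line through $p$, which is not invariant, and
to the line $pe$. With \eqref{eq:weight} this gives the first two
inequalities. Then \eqref{eq:mu} gives $\mu_2\ge S-(S-2)/(u-1)$, which is at
least $S-\ell$ for $\ell\le2$.

The direction $(1,0)$ is not an eigendirection at $p$. Take coordinates
$y'=y-y(p)$ and $x'=x-x(p)-ay'$ in which $x'=0$ is an eigenline for
$\lambda_1$. They preserve \eqref{eq:weight}. Since $y'(e)>0$, some arc
$y'=\zeta^{n-1}$, $x'=a'\zeta^n$, $\zeta\ge0$, passes through $e$. On it $F$
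is a polynomial in $\zeta$ of degree at most $nu$. Its order at $\zeta=0$ is
at least $\min(n\mu_1,(n-1)\mu_2)$, so this minimum is at most $nu-I$. As
$(n-1)\mu_2\ge nu-n>nu-I$, we get $n\mu_1\le nu-I$.
\end{proof}

\begin{lemma}[Resonance at infinity]\label{lem:resonance}
At least one of the following holds:
\begin{enumerate}
\item[(a)] $\ell=n/(n-1)$ for an integer $n\ge2$;
\item[(b)] $G=0$ and $k^*(0)=0$;
\item[(c)] $G>0$ and $k'(0)/k(0)=M+1-1/s_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\ell\nu_2-(\ell-1)\nu_3\ne0$, and likewise with the indices
exchanged, because $\nu_2\nu_3<0$. So for $j=2,3$ there are
$Z_j=x+\nu_jy-b_j$, affine functions $L_j$ and constants $\omega_j$ with
$\X Z_j=L_jZ_j+\omega_j$. Put
\[
 \widetilde F=y^{m_1}Z_2^{m_2}Z_3^{m_3},\qquad
 \widetilde K=m_1x+m_2L_2+m_3L_3.
\]
Then $K-\widetilde K$ is constant, and
$\X\widetilde F-\widetilde K\widetilde F$ has degree less than $d$. Write
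the part of degree $d-1$ of $F-\widetilde F$ as $F_d\,\psi(\zeta)/y$, where
$\zeta=x/y$. The terms of degree $d$ in $\X F=KF$ give
\[
 (\ell-1)(\zeta+\nu_2)(\zeta+\nu_3)\psi'-\zeta\psi=K-\widetilde K.
\]
The rational function $\psi$ has at most simple poles at $-\nu_2,-\nu_3$.
The first sentence of the proof shows that it has none. If $\psi\ne0$, its
degree $j$ satisfies $(\ell-1)j=1$, which is (a).

Otherwise $K=\widetilde K$. The case $m_2=m_3=0$ would give $k=Ss^2$, with
no positive zero. The case $m_2=m_3=1$ is (b). Suppose that $m_2=1$ and
$m_3=0$. Modulo $s^2$ we have
\[
 k\equiv\widehat L_2,\qquad g\equiv k\,(\nu_2-b_2s),\qquad
 k^*\equiv(\ell-1)\nu_2-\ell b_2s.
\]
Thus $(s\mathcal R)'$ and $g'/g-k'/k$ both equal $-b_2/\nu_2$ at $s=0$. By
\eqref{eq:R}, this is (c).
\end{proof}

If $s_0\le-1/(M+1)$, the right side of \eqref{eq:H} is negative for $s>0$.
Lemma~\ref{lem:sign} therefore gives
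\begin{equation}\label{eq:threshold}
 s_0>-\frac1{M+1}.
\end{equation}
We now apply that lemma to a second multiple,
$\kappa=\ell(s-s_e)(s-s_0)$. Put
\[
 \tau=\Bigl(1+\frac{\kappa(-1)}{\lambda_1}\Bigr)
      \Bigl(1+\frac{\kappa(-1)}{\lambda_2}\Bigr).
\]

\begin{lemma}[A quadratic numerator]\label{lem:quadratic}
Suppose that $s_0\ge0$. If $\ell\le3/2$ and $s_0\le1$, then $\tau>0$. If
$\ell=2$, then $-\tau g_2(-1)\le s_0g_2(s_0)$.
\end{lemma}
\begin{proof}
With $g_3=(s+1)g_2$ we have $H=\mathcal N/(sg_3^2)$, where
\[
 \mathcal N=sg_3-s(s-s_0)g_3'+(1-\ell)(s-s_0)g_3+(s-s_0)^2(f-\kappa).
\]
By \eqref{eq:fg}, the terms in $s^4$ and $s^3$ cancel. Evaluating
$\mathcal N$ and $\mathcal N'$ at $s_0$ gives
\[
 \mathcal N=g_3(s_0)\bigl[(\ell-1)s_0+(2-\ell)s\bigr]+C(s-s_0)^2
\]
for a constant $C$. The residue of $H/\rho$ at $-1$ is $-\tau$, so
$\mathcal N(-1)=-(1+s_0)g_2(-1)\tau$. Hence
\[
 (1+s_0)C=-\tau g_2(-1)-g_2(s_0)\bigl[(\ell-1)s_0+\ell-2\bigr].
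\]
Lemma~\ref{lem:sign} forces $C<0$ when $\ell<2$, and $C\le0$ when $\ell=2$.
Both assertions follow.
\end{proof}

Finally, put $\eps=(2+G)/N$, so that $M=N(1+\eps)$. By \eqref{eq:R}, the
zeros of $kk^*/(s-s_e)$ are those of the cubic
\begin{equation}\label{eq:Phi}
 \Phi(s)=\bigl[(M-G)s-G\bigr]g_2(s)-2s(s+1)(s-r),
\end{equation}
whose leading coefficient is $N$. Let $\Sigma,\Sigma^*$ be the sums of the
zeros of $k,k^*$. The coefficient of $s^2$ in $\Phi$ and the two occurrences
of $a_3$ in \eqref{eq:fg} give
\begin{equation}\label{eq:sums}
 \Sigma+\Sigma^*-s_e=2r+\frac{2r}N+\eps,\qquad
 u\Sigma-\beta\Sigma^*=s_e-1+2r.
\end{equation}

\section{The focus off the curve}\label{sec:off}

\begin{proposition}\label{prop:off}
The case $F(e)\ne0$ is impossible.
\end{proposition}
\begin{proof}
Here $\Sigma=s_e+s_0$. Eliminating $\Sigma^*$ from \eqref{eq:sums} gives
\[
 2(S-1)(u-1)(r-s_0)=S(u-1)s_e+(u-2)s_0+(S-2-G).
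\]
Since $s_0>-1$ and $S-2-G\ge u-2$, we get $r>s_0$. The equation
$\Phi(s_0)=0$ then gives $0\le s_0\le G/(M-G)$.

Alternative (c) of Lemma~\ref{lem:resonance} would give $s_0=-1/(M+1)$. In
alternative (b) we would have $s_0=0$, and $k_{\beta/u}$ would be a multiple
of $s$, contrary to Lemma~\ref{lem:reduced}. Therefore $\ell=n/(n-1)$,
$G\le1$ and $s_0<1/N<1$.

Since $\kappa=k/u$, we have $\tau=(1-\mu_1/u)(1-\mu_2/u)$. We claim that
$\mu_2\ge u$. This follows from Lemma~\ref{lem:bezout} if $S-\ell\ge u$.
Otherwise $\mu_1\le S-4<u-2$, and \eqref{eq:mu} gives $\mu_2>S>u$. Thus
$\tau\le0$, which contradicts Lemma~\ref{lem:quadratic} when $n\ge3$.

If $n=2$, then $\mu_1\le u-2$, and \eqref{eq:mu} gives $\mu_2>2u$. Hence
$-\tau>2/u>1/N>s_0$. Also $g_2(s_0)<g_2(-1)$, because $r>s_0$. This again
contradicts Lemma~\ref{lem:quadratic}.
\end{proof}

\section{The focus on the curve}\label{sec:on}

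Suppose now that $F(e)=0$. Then $I=6$, and therefore
\begin{equation}\label{eq:sizes}
 u\ge6,\quad S\ge8,\quad \beta>3,\quad M\ge28,\quad
 \eps\le\frac1\beta\Bigl(\frac1S+\frac1u\Bigr)<\frac1{10}.
\end{equation}
The zeros of $k^*$ are $s_e,s_0$. The polynomial $k$ has a positive zero, so
its zeros $z\le z'$ are real and $z'>0$. Thus
$\Phi=N(s-z)(s-z')(s-s_0)$. With $\Delta=s_e+s_0-z-z'$, the relations
\eqref{eq:sums} become
\begin{equation}\label{eq:Delta}
 z+z'+s_0=2r+\frac{2r}N+\eps,\qquad
 (\beta+1)\Delta=1+\frac{z+z'}\ell+\eps+\frac{2r}N.
\end{equation}
The eigenvalues at $e$ are non-real and $D(e)=K(e)$. Consequently
\begin{equation}\label{eq:focus}
 E:=\frac{D(e)^2}{J(e)}
 =uS\,\frac{(s_e-z)^2(s_e-z')^2}{s_e(1+s_e)g_2(s_e)}<4.
\end{equation}
We shall contradict this inequality.

Put $w^*=G/(M-G)$ and $r^+=\max(r,0)$. A real zero $w\ne0$ of $\Phi$
satisfies
\begin{equation}\label{eq:zero}
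 \frac M{1+w}-\frac Gw=\frac{2(w-r)}{g_2(w)},\qquad g_2(w)>(w-r)^2.
\end{equation}
This has three consequences.
\begin{itemize}
\item[(Z1)] If $-1<w<0$, then $g_2(w)<2(w-r)/M$ and $0<w-r<2/M$.
\item[(Z2)] If $w>w^*$, then $w>r$.
\item[(Z3)] Every real zero satisfies $w\le r^++\eps(1+r^+)$.
\end{itemize}
For (Z3), use $M/(1+w)\le(2+G)/(w-r^+)$ when $w>r^+$.

\begin{lemma}[Order of the zeros]\label{lem:order}
We have $\Delta>0$, $-1<z\le\min(s_0,s_e)$ and $zz'<s_es_0$. If $s_0>0$,
then $z\ge0$ and $r>-\eps/2$.
\end{lemma}
\begin{proof}
If $s_0>0$, then $Nzz's_0=Gg_2(0)\ge0$. So $z\ge0$, and \eqref{eq:Delta}
gives $r>-\eps/2$. If $s_0<0$, then $r>-3/M$ by \eqref{eq:threshold} and
(Z1). If $s_0=0$, then $G=0$, and \eqref{eq:zero} at $z'$ gives $r>-2/M$. In
these last two cases \eqref{eq:Delta} and (Z3) give $z>-7/M\ge-1/4$. Hence
$\Delta>0$ in all cases.

The polynomial $k_{\beta/u}=\beta\ell(\Delta s-s_es_0+zz')$ has a positive
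zero, so $zz'<s_es_0$. If $\min(s_0,s_e)<z$, then $\max(s_0,s_e)>z'$,
because $\Delta>0$. The zeros of $k$ then lie strictly between those of
$k^*$. In that situation $(s-s_e)(s-s_0)$ minus a suitable positive multiple
of $(s-z)(s-z')$ is negative on $\R$. This contradicts
Lemma~\ref{lem:reduced}.
\end{proof}

\begin{lemma}\label{lem:corner}
We have $s_0>0$ and $\ell=n/(n-1)$ for an integer $n\ge2$.
\end{lemma}
\begin{proof}
Suppose that $s_0\le0$. Then $z<0<z'$ and $r<z\le s_0$. Put
$\theta=s_0-z\ge0$ and $\omega=2(z-r)>0$. The first relation in
\eqref{eq:Delta} reads $z'+\theta+\omega=\eps+2r/N<\eps$. The second
relation, \eqref{eq:threshold} and \eqref{eq:sizes} give
\begin{equation}\label{eq:cornerbounds}
 (\beta+1)\Delta>1+s_0>\tfrac{27}{28},\qquad (\beta+1)\eps<\tfrac7{18}.
\end{equation}
We have $s_e-z'=\Delta-\theta$ and $s_e<\Delta-2\theta+\eps'$, where
$\eps'=\eps-\omega$. Since
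$(\Delta-\theta)^2\ge(\Delta-\eps')(\Delta-2\theta+\eps')$, it follows that
\[
 \frac{(s_e-z')^2}{s_e}\ge\Delta-\eps+\omega.
\]
Next, $s_e-z>\Delta$ and $g_2(s_e)=(s_e-z)^2+\omega(s_e-z)+g_2(z)$. By (Z1)
and $1/M<\eps$,
\[
 \frac{g_2(s_e)}{(s_e-z)^2}<1+\omega\,\frac{\Delta+1/M}{\Delta^2}
 \le\frac{\Delta-\eps+\omega}{\Delta-\eps}.
\]
Insert these bounds in \eqref{eq:focus}, and use \eqref{eq:cornerbounds} and
$\beta+1<u-1$:
\[
 E>uS\,\frac{\Delta-\eps}{1+\Delta+\eps}
  >\frac{0.575\,uS}{u+0.354}>4.
\]
This contradiction proves that $s_0>0$.

Alternative (b) of Lemma~\ref{lem:resonance} is now excluded. Alternative
(c) would give $z>0$ and $1/s_e=M+1+1/z+1/z'$, contrary to $z\le s_e$.
\end{proof}

In particular $G\le1$ and $w^*<\eps/3$. The three zeros of $\Phi$ are
nonnegative, and $z$ is the least. Since $\kappa=-k^*/\beta$, equation
\eqref{eq:mu} gives
\begin{equation}\label{eq:tau}
 \tau=\Bigl(1-\frac{S'}{\mu_1}\Bigr)\Bigl(1-\frac{S'}{\mu_2}\Bigr)
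     =1-S'+\frac{S'(M+S')}{\mu_1\mu_2},\qquad
 S'=\frac M\beta=S+S\eps.
\end{equation}
Here $S\eps=(2+G)/\beta<1$. Put $\vartheta=\ell\eps(\beta+1)$. Then
$\vartheta=(2+G)(\beta+1)/(u\beta)<2/3$.

\begin{lemma}[A lower bound for $\tau$]\label{lem:lower}
One of the following holds.
\begin{enumerate}
\item[($\alpha$)] $z',s_0<2\eps$, $r<\eps$ and $\tau>-5\eps$.
\item[($\beta$)] $z<\eps/3$, $r>0$, both $z'$ and $s_0$ lie in
$(r,\,r+\eps(1+r)]$, and
\begin{equation}\label{eq:lower}
 \tau\ge\frac{(1-\vartheta)z'}{1+\eps/3}
        -\eps\Bigl(1+\frac{\ell(1+\eps)}3\Bigr).
\end{equation}
\end{enumerate}
In both cases $\tau>-5\eps$. If $s_0>1$, then $\tau>0$.
\end{lemma}
\begin{proof}
If $r>w^*$, then $\Phi(0)\le0\le\Phi(w^*)$, so $z\le w^*$. If also
$z',s_0>w^*$, then (Z2) and (Z3) locate the zeros as in ($\beta$). If
instead two zeros are at most $w^*$, then \eqref{eq:Delta} and (Z3) give
$(1-\eps)r<2w^*$. In that case, and also when $r\le w^*$, we have
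$r<3\eps/4$. Then (Z3) locates the zeros as in ($\alpha$).

Put $\chi=(1+s_e)(1+s_0)/((1+z)(1+z'))$. Computing $-K^*(p)/K(p)$ in two
ways gives $M/(\mu_1\mu_2)=\beta\chi/u$. So \eqref{eq:tau} becomes
\begin{equation}\label{eq:tauchi}
 \tau=\ell(1+\eps)\bigl[(\beta+1)(\chi-1)-1\bigr]-\eps.
\end{equation}
The quantity $(\chi-1)(1+z)(1+z')$ equals each of
\begin{gather*}
 \Delta+s_es_0-zz',\qquad \Delta(1+s_0)+(s_0-z)(z'-s_0),\\
 \Delta(1+z')-(s_0-z')(z'-s_e).
\end{gather*}

In case ($\alpha$) the first expression exceeds $\Delta$. With
$m=(z+z')/2<2\eps$ we have $(\beta+1)\Delta\ge1+m$ and
$(1+z)(1+z')\le(1+m)^2$. Hence $(\beta+1)(\chi-1)>1/(1+2\eps)$, and
\eqref{eq:tauchi} gives $\tau>-5\eps$.

In case ($\beta$) use the second expression if $s_0\le z'$, and the third if
$s_0>z'$. Both give
\[
 \chi-1\ge\frac{\Delta-\eps z'}{(1+\eps)(1+\eps/3)},\qquad\text{where}\quad
 (\beta+1)(\Delta-\eps z')\ge1+\eps+\frac{(1-\vartheta)z'}\ell.
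\]
With \eqref{eq:tauchi} this proves \eqref{eq:lower}, whose last term is less
than $2\eps$. If $s_0>1$, we are in case ($\beta$) with $z'>r>0.8$, and
\eqref{eq:lower} is positive.
\end{proof}

\begin{proposition}\label{prop:on}
The case $F(e)=0$ is impossible.
\end{proposition}
\begin{proof}
Suppose first that $n=2$. Then $\mu_1\le u-3$ by Lemma~\ref{lem:bezout}, and
$\mu_2>2u+4$ by \eqref{eq:mu}. Since $2u<S'<2u+1$, formula \eqref{eq:tau}
gives
\[
 -\tau>\frac{u+3}{u-3}\cdot\frac3{2u+4}>\frac3{2(u-3)}
      >\frac{15}{u(2u-5)}\ge5\eps.
\]
This contradicts Lemma~\ref{lem:lower}.

So $n\ge3$. Lemma~\ref{lem:quadratic} for $s_0\le1$ and
Lemma~\ref{lem:lower} for $s_0>1$ give $\tau>0$. As $\mu_1\le u<S'$, this
means $\mu_2<S'$. By \eqref{eq:mu},
\[
 \mu_1>\beta+1+\frac{\beta+1}{S'-1},\qquad\text{hence}\qquad
 u-\mu_1<1+\frac2S\le\frac54.
\]
Now $\mu_1\le S-6$ gives $S-u>19/4$, and so $S=n(S-u)>19n/4$. If $n<6$,
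Lemma~\ref{lem:bezout} would give $6/n<1+8/(19n)$, which is false. Therefore
$n\ge6$, and
\begin{gather*}
 \ell\le\tfrac65,\quad G\le\tfrac15,\quad u>23,\quad S>28,\quad\beta>20,\\
 S\eps<0.11,\quad \eps<0.004,\quad\vartheta<0.101.
\end{gather*}

The product $\mu_1\mu_2=\mu_1(M+\mu_1)/(\mu_1-1)$ decreases with $\mu_1$ on
$(1,u]$, since $(u-1)^2\le M+1$. By \eqref{eq:tau}, $\tau$ is at most its
value for $\mu_1=u$. The corresponding $\mu_2$ is at least $S-\ell$. Thus
\[
 \tau\le(\ell-1+\ell\eps)\,\frac{\ell+S\eps}{S-\ell}<\frac{0.281}S.
\]
In case ($\beta$), inequality \eqref{eq:lower} now gives $z'<0.5/S$. In both
cases of Lemma~\ref{lem:lower} we therefore have
\[
 z'<\frac{0.5}S,\qquad s_0<\frac{0.62}S,\qquad s_0-z'<\frac{0.22}S.
\]
Also $1/S<\Delta<0.05$, by \eqref{eq:Delta}. From $s_e=\Delta+z+z'-s_0$ we
obtain
\[
 s_0<\frac{0.78}S<s_e<0.07,\qquad s_e-z'>\frac{0.38}S,\qquad
 s_e-r^+>\frac{0.38}S.
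\]
For the last bound use $r<z'$ in case ($\beta$) and $r<\eps$ in case
($\alpha$). By \eqref{eq:R},
\[
 -\mathcal R(s_e)\ge\frac M{1+s_e}-\frac{2+G}{s_e-r^+}
 >S\Bigl(\frac{20}{1.07}-\frac{2.2}{0.38}\Bigr)>12S.
\]
On the other hand $-\mathcal R=\Phi/(s(s+1)g_2)$, so \eqref{eq:focus} can be
written as
\[
 E=\frac u\beta\cdot\frac{s_e-z}{s_e-s_0}\,(s_e-z')\bigl(-\mathcal R(s_e)\bigr).
\]
The first two factors are at least $1$. Hence $E>0.38\cdot12>4$,contradicting \eqref{eq:focus}.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Two algebraic limit cycles would be nested by Theorem~\ref{thm:A}, and would
lie on a real square-free invariant curve $F=0$. Proposition~\ref{prop:ell}
puts the system in the form \eqref{eq:normal} with $\ell>1$. For the
equilibrium $e$ surrounded by the cycles, Proposition~\ref{prop:off}
excludes $F(e)\ne0$ and Proposition~\ref{prop:on} excludes $F(e)=0$.
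\end{proof}

The hypothesis on the equilibria in Theorem~\ref{thm:B} is used twice. The
non-real pair fixes two residues in \eqref{eq:R}. The absence of a saddle
gives $\X_2$ winding number two, which restricts the points at infinity as
in Lemma~\ref{lem:three}. Theorem~\ref{thm:A} and
Proposition~\ref{prop:pencil} need no such hypothesis.

\end{document}
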